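\documentclass[a4paper]{amsart}

\usepackage{amssymb,a4wide,enumerate}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ti}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\e}{\varepsilon}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\wid}{width}
\DeclareMathOperator{\fil}{FillRad}

\begin{document}

\title{Macroscopic Band Width Inequalities by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
R\"ade proved that a Riemannian band $M^{n-1}\times[0,1]$ over a filling enlargeable manifold has width at most $1$ if the unit balls in its universal cover have sufficiently small volume. We give a short, self-contained proof with an explicit constant. By counting points we color a fine net with $n$ colors so that all monochromatic components are small, and the theorem then follows from one identity between simplicial chains. The argument needs neither the Guth--Papasoglu width theorem nor the coarea formula, and the band is not doubled. It also proves R\"ade's second inequality, for bands over essential manifolds.
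\end{abstract}

\keywords{Band width inequality, volumes of balls, filling radius, graph coloring}

\subjclass[2020]{53C23}

\maketitle

\section{Introduction}

A band width inequality bounds the distance between the two ends of a cylinder in terms of its local geometry. The setting is as follows.

\begin{Definition}
A \emph{Riemannian band} over a closed connected smooth manifold $M^{n-1}$ is the product $V=M\times[0,1]$ together with a Riemannian metric $g$. Its \emph{width} is
$$\wid(V,g)=d_g(M\times\{0\},M\times\{1\}).$$
\end{Definition}

Gromov \cite{Gro18} showed that a band over a torus with scalar curvature at least $\sigma>0$ has width at most $2\pi\sqrt{(n-1)/(\sigma n)}$. Zeidler \cite{Zei22} and Cecchini \cite{Cec20} obtained width bounds for bands over spin manifolds with nonzero Rosenberg index. Our subject is the macroscopic counterpart of these results, which is due to R\"ade \cite{Rad22}.

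\subsection{Macroscopic scalar curvature}

Positive scalar curvature makes very small balls less voluminous than Euclidean ones. An upper bound on the volumes of unit balls in the universal cover is therefore regarded as a lower scalar curvature bound at scale $1$, see \cite{Gu10a}. Guth proved that a complete $n$-manifold whose unit balls have small enough volume has bounded filling radius \cite{Gu11} and bounded Urysohn $(n-1)$-width \cite{Gu17}. Papasoglu \cite{Pap20} found a much shorter proof of the width theorem, which Nabutovsky \cite{Nab22} simplified and sharpened. Both work with almost minimal separating subsets and a coarea inequality.

\subsection{Main results}

Let $\omega_n$ be the volume of the unit ball in $\R^n$. For $n\geq1$ we put
$$\e_n=\frac{\omega_n}{3\cdot 60^n\, n!}.$$
We reprove the two band width theorems of \cite{Rad22}. They are stated there with an unspecified dimensional constant, and we have not tried to optimize ours. The terminology is recalled in Section \ref{sec:def}. Closed orientable manifolds that are aspherical or enlargeable are examples of filling enlargeable manifolds \cite{Rad22}.

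\begin{Theorem}[{\cite[Theorem 1.6]{Rad22}}]\label{thm:fill}
Let $(V,g)$ be a Riemannian band over a closed filling enlargeable manifold $M^{n-1}$. Suppose that each unit ball in the universal cover $\ti V$ has volume less than $\frac12\e_n$. Then $\wid(V,g)\leq1$.
\end{Theorem}

\begin{Theorem}[{\cite[Theorem 1.7]{Rad22}}]\label{thm:ess}
Let $(V,g)$ be a Riemannian band over a closed essential manifold $M^{n-1}$, and let $0<R<\frac12\sys(V,g)$. Suppose that each ball of radius $R$ in $\ti V$ has volume less than $\frac12\e_nR^n$. Then $\wid(V,g)\leq R$.
\end{Theorem}

The original proof of Theorem \ref{thm:fill}, the only one we know of, doubles the band to a polyhedral metric on $M\times S^1$ and controls the balls in the covers of the double. It shows by a cap product argument that $M\times S^1$ is filling enlargeable. It then quotes the width theorem for noncompact polyhedra, together with Gromov's comparison of width and filling radius.

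We use none of these steps. Since $V$ is compact, volume in any of its covers can be traded for the number of points of a fine net. Counting these points yields a simplicial map $c$ that moves vertices only a little and collapses every $n$-simplex. Hence $c$ sends the fundamental cycles of the two ends to the same chain. In a wide band the two images are also disjoint, so both are zero, and this fills the end within a bounded distance. Our only outside tools are smooth triangulations, basic algebraic topology and Tychonoff's theorem.

Several ingredients have earlier sources. Lemma \ref{lem:color} is a discrete form of the method of \cite{Gu10b,Pap20,Nab22}, and we do not claim it as new. Papasoglu \cite[Section 2]{Pap23} proved a version with other constants in order to bound the asymptotic dimension of graphs. The exchange argument and the binomial count we use are those of Avvakumov, Balitskiy, Hubard and Karasev \cite[Section 2]{ABHK}, who apply them to inessential sets of vertices. Nets are used to pass from discrete to Riemannian statements in \cite[Section 3]{Pap23} and \cite{CHM15}. The two homotopies in Section \ref{sec:proofs} follow standard constructions of Gromov \cite{Gro83}. Our contribution is to run the count directly in the covers of the band, where it replaces the width theorem, and to replace the doubling and the product theorem by Lemma \ref{lem:end}.

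\section{Large manifolds and small balls}

Manifolds and their covers are connected, and covers carry the lifted metric. Metrics are smooth; the piecewise smooth ones admitted in \cite{Rad22} are treated in Remark \ref{rem:poly}. We write $B_s(x)$ for the open ball of radius $s$ in the path metric.

\subsection{Filling radius and systole}\label{sec:def}

Let $(X^m,h)$ be a complete oriented Riemannian manifold. Let $L^\infty(X)_b$ be the affine space of functions on $X$ that differ from a distance function $d_h(x,\cdot)$ by a bounded function, with the supremum distance. The map $\iota\colon X\to L^\infty(X)_b$, $x\mapsto d_h(x,\cdot)$, is isometric. Write $U_\rho$ for the open $\rho$-neighborhood of its image, and $H^{lf}_*(U_\rho;\Q)$ for the homology of those infinite singular chains for which each bounded set meets only finitely many simplices. The \emph{filling radius} is
$$\fil(X,h)=\inf\{\rho>0 : \iota_*[X]=0\in H^{lf}_m(U_\rho;\Q)\}.$$

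\begin{Definition}[\cite{Rad22}]
A closed orientable manifold $M$ is \emph{filling enlargeable} if, for each Riemannian metric on $M$, the filling radii of the covers of $M$ have no finite upper bound.
\end{Definition}

We call a map into $U_\rho$ \emph{proper} if preimages of bounded sets have compact closure. Proper maps act on locally finite homology, and properly homotopic maps act in the same way. The locally finite homology of a locally finite simplicial complex is computed by possibly infinite oriented simplicial chains. A proper simplicial map $c$ acts on these chains by $c_\#[v_0,\dots,v_k]=[c(v_0),\dots,c(v_k)]$, which is zero if a vertex is repeated.

The \emph{systole} $\sys(V,g)$ is the infimum of the lengths of noncontractible loops in $V$. A closed manifold $M^m$ is \emph{essential} if its classifying map $M\to K(\pi_1(M),1)$ is nonzero on $H_m$ with coefficients in $\Z$ or $\Z_2$.

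\subsection{Graphs with small balls}

For a vertex $p$ of a graph $G$, let $D_j(p)$ and $S_j(p)$ be the sets of vertices at graph distance at most $j$ and exactly $j$ from $p$. Fix integers $n,r\geq1$. Call a set $A$ of vertices \emph{scattered} if the endpoints of every path with all its vertices in $A$ are at distance at most $2r$ in $G$.

\begin{Lemma}\label{lem:color}
If $|D_r(p)|<\binom{r+n}{n}$ for every vertex $p$, then the vertices of $G$ can be colored with $n$ colors so that each color class is scattered.
\end{Lemma}

\begin{proof}
Paths are finite, so by Tychonoff's theorem it suffices to color an arbitrary finite set $Y_0$ of vertices. Define $Y_1,\dots,Y_n$ recursively: let $Y_{k+1}$ be a subset of $Y_k$ of least cardinality such that $Y_k\setminus Y_{k+1}$ is scattered. If $Y_n=\emptyset$, the $n$ sets $Y_k\setminus Y_{k+1}$ are the required color classes. So suppose that $p\in Y_n$.

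For $0\leq k<n$ and $0\leq j\leq r$ consider
$$Z=\bigl(Y_{k+1}\setminus D_j(p)\bigr)\cup\bigl(Y_k\cap S_j(p)\bigr).$$
A path in $Y_k\setminus Z$ avoids $S_j(p)$, so it either lies in $D_j(p)$ or misses $D_j(p)$. In the second case it lies in $Y_k\setminus Y_{k+1}$. In both cases its endpoints are at distance at most $2r$. Thus $Y_k\setminus Z$ is scattered, and minimality gives $|Z|\geq|Y_{k+1}|$, that is,
$$|Y_k\cap S_j(p)|\geq|Y_{k+1}\cap D_j(p)|.$$
Summing over $j$, we get
$$|Y_k\cap D_i(p)|\geq\sum_{j=0}^i|Y_{k+1}\cap D_j(p)|\qquad(0\leq i\leq r).$$
Now $|Y_n\cap D_i(p)|\geq1$ and $\sum_{j=0}^i\binom{j+m}{m}=\binom{i+m+1}{m+1}$, so $|Y_{n-m}\cap D_i(p)|\geq\binom{i+m}{m}$ by induction on $m$. For $m=n$ and $i=r$ this contradicts the hypothesis.
\end{proof}

\subsection{Manifolds with small balls}

A triangulation has \emph{mesh at most $\delta$} if any two points of a simplex are joined within that simplex by a path of length at most $\delta$. A compact Riemannian manifold has smooth triangulations of arbitrarily small mesh, and they lift to its covers.

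\begin{Proposition}\label{prop:collapse}
Let $(V^n,g)$ be a compact Riemannian manifold, possibly with boundary, such that each unit ball in $\ti V$ has volume at most $\e_n$. Then every cover $\ov V$ of $V$ has a triangulation of mesh at most $\frac1{30}$ and a map $c$ from its set of vertices to $\ov V$ such that
\begin{enumerate}[\rm(a)]
\item $d(v,c(v))<\frac14$ for every vertex $v$;
\item $c$ takes at most $n$ values on the vertices of any simplex.
\end{enumerate}
\end{Proposition}

\begin{proof}
The manifold $V$ is covered by finitely many charts in which $g$ is as close as we like to the metric of a Euclidean half-space. Hence for all sufficiently small $s$, every $s$-ball in $V$ has volume at least $\frac13\omega_ns^n$. Choose an integer $r\geq1$ so large that this holds for $s=\delta/2$, where $\delta=\frac1{30r}$. The coverings $\ti V\to\ov V\to V$ map balls onto balls of the same radius and do not increase volume. So for all $x\in\ov V$,
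$$\vol B_{\delta/2}(x)\geq\frac{\omega_n}{3\,(60r)^n}\qquad\text{and}\qquad\vol B_1(x)\leq\e_n.$$

Let $P\subset\ov V$ be a maximal set of points at mutual distances at least $\delta$. Make $P$ into a graph by joining distinct points whose distance is at most $3\delta$. The points of $D_r(p)$ lie within $3r\delta=\frac1{10}$ of $p$, so the $\delta/2$-balls around them are disjoint subsets of $B_1(p)$. Therefore
$$|D_r(p)|\leq\frac{3\,(60r)^n\,\e_n}{\omega_n}=\frac{r^n}{n!}<\binom{r+n}{n}.$$
Color $P$ as in Lemma \ref{lem:color}, and choose a base point in each connected component of each color class. These components have diameter at most $2r\cdot3\delta=\frac15$ in $\ov V$.

Lift a triangulation of $V$ of mesh at most $\delta$ to $\ov V$. For each vertex $v$, maximality of $P$ provides a point $v'\in P$ with $d(v,v')<\delta$. Let $c(v)$ be the base point of the component containing $v'$. Then $d(v,c(v))<\frac1{30}+\frac15<\frac14$, which is (a). If $v$ and $w$ are vertices of one simplex, then $d(v',w')\leq3\delta$, so $v'$ and $w'$ are equal or adjacent. If they also have the same color, then $c(v)=c(w)$. There are only $n$ colors, so (b) follows.
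\end{proof}

\section{Proof of the main results}\label{sec:proofs}

Let $(V,g)$ be a Riemannian band over $M^{n-1}$ such that each unit ball in $\ti V$ has volume at most $\e_n$. Let $\ov M$ be any cover of $M$. We apply Proposition \ref{prop:collapse} to $\ov V=\ov M\times[0,1]$ and identify $\ov M$ with the subcomplex $\ov M\times\{0\}$.

Let $N$ be the abstract simplicial complex whose simplices are the sets $\{c(v_0),\dots,c(v_k)\}$, where $v_0,\dots,v_k$ span a simplex of $\ov V$. Then $c$ extends to a simplicial map $\ov V\to N$. By (a), the vertices with a given image form a bounded, hence finite, set. So $N$ is locally finite and $c$ is proper. Let $K=c(\ov M)\subset N$.

\begin{Lemma}\label{lem:end}
If $\wid(V,g)>1$, then $c_*[\ov M]=0$ in $H^{lf}_{n-1}(K)$. This holds with coefficients in $\Z_2$ and, if $M$ is oriented, with coefficients in $\Z$ and $\Q$.
\end{Lemma}

\begin{proof}
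Let $z$ be the fundamental simplicial chain of $\ov V$. Then $\partial z=z_1-z_0$, where $z_i$ is the fundamental cycle of $\ov M\times\{i\}$. By (b) we have $c_\#z=0$, and hence
$$c_\#z_0=c_\#z_1.$$
Vertices at opposite ends of $\ov V$ are at distance greater than $1$, since a path between them projects to a path across $V$. By (a) they have different images under $c$. So the two equal chains have no simplex in common, and both are zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fill}]
Fix a metric $h$ on $M$ and a bound $L>0$ for the norm of the differential of the projection $(V,g)\to(M,h)$. For every cover $(\ov M,\ov h)$, the projection $q\colon\ov V\to\ov M$ is then $L$-Lipschitz. Suppose that $\wid(V,g)>1$. We show that $\fil(\ov M,\ov h)\leq L$ for every cover, which is impossible because $M$ is filling enlargeable.

The vertices of $K$ are points of $\ov V$. Define $\psi\colon K\to L^\infty(\ov M)_b$ by $\psi=\iota\circ q$ on the vertices, and extend it affinely over the simplices. If $x$ lies in a simplex $\sigma$ of $\ov M$ and $v$ is a vertex of $\sigma$, then
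$$\|\iota(x)-\psi(c(v))\|_\infty=d_{\ov h}\bigl(q(x),q(c(v))\bigr)\leq L\left(\tfrac1{30}+\tfrac14\right)<L.$$
Since $\psi(c(x))$ is a convex combination of these points $\psi(c(v))$, we get $\|\iota(x)-\psi(c(x))\|_\infty<L$. The straight line homotopy from $\iota$ to $\psi\circ c$ therefore stays in $U_L$. It is proper, because it stays within distance $L$ of the proper map $\iota$. As $c\colon\ov M\to K$ is onto, $\psi$ is also a proper map into $U_L$. Lemma \ref{lem:end} now gives
$$\iota_*[\ov M]=\psi_*c_*[\ov M]=0\in H^{lf}_{n-1}(U_L;\Q).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ess}]
Rescale so that $R=1$. Then every loop in $V$ of length at most $2$ is contractible. Suppose that $\wid(V,g)>1$, and take $\ov M=M$ above. Let $\phi\colon V\to Y=K(\pi_1(V),1)$ be the classifying map. Its restriction to $M$ is the classifying map of $M$.

Adjacent vertices of $K$ are at distance less than $\frac14+\frac1{30}+\frac14<\frac23$ in $V$. Map the $1$-skeleton of $K$ to $V$ by sending each vertex to itself and each edge to a path shorter than $\frac23$. The boundary of every $2$-simplex goes to a loop shorter than $2$, so the map extends over the $2$-skeleton. Since $Y$ is aspherical, its composition with $\phi$ extends to a map $\psi\colon K\to Y$.

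Next join each vertex $v$ of $M$ to $c(v)$ by a path shorter than $\frac14$. Applying $\phi$ to these paths gives a homotopy from $\phi|_M$ to $\psi\circ c$ on the vertices. It extends over each edge, because the loop to be filled is the image under $\phi$ of a loop shorter than $\frac1{30}+\frac14+\frac23+\frac14<2$. It extends over the higher simplices because $Y$ is aspherical. By Lemma \ref{lem:end}, $\phi_*[M]=\psi_*c_*[M]=0$ over $\Z_2$, and also over $\Z$ if $M$ is orientable. If $M$ is not orientable, then $H_{n-1}(M;\Z)=0$. So $M$ is not essential, a contradiction.
\end{proof}

\begin{Remark}\label{rem:poly}
Both theorems also hold if $g$ is only piecewise smooth with respect to a smooth triangulation of $V$. The proofs above used only the volume bound $\e_n$, and the spare factor $\frac12$ leaves room to smooth $g$. In Theorem \ref{thm:ess} we first rescale to $R=1$.

Fix a smooth metric $g_0\geq g$. Given $\eta>0$, choose a smooth function $\chi\colon V\to[0,1]$ that equals $1$ near the $(n-1)$-skeleton and whose support has $g_0$-volume at most $\eta$. The metric $g'=(1-\chi)g+\chi g_0$ is smooth and satisfies $g\leq g'\leq g_0$. So its width and systole are at least those of $g$, and each unit $g'$-ball in $\ti V$ lies in a unit $g$-ball. The deck group acts properly and cocompactly, so there is a number $m$, depending only on $g$, such that a unit $g$-ball contains at most $m$ points of any fiber of $\ti V\to V$. Hence unit $g'$-balls in $\ti V$ have volume at most $\frac12\e_n+m\eta$. For small $\eta$ this is at most $\e_n$, and then $\wid(V,g)\leq\wid(V,g')\leq1$.
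\end{Remark}

\begin{thebibliography}{CHM15}

\bibitem[ABHK]{ABHK}
S.~Avvakumov, A.~Balitskiy, A.~Hubard and R.~Karasev, \emph{Systolic inequalities for the number of vertices}, arXiv:2106.10429.

\bibitem[Cec20]{Cec20}
S.~Cecchini, \emph{A long neck principle for Riemannian spin manifolds with positive scalar curvature}, Geom. Funct. Anal. \textbf{30} (2020), 1183--1223.

\bibitem[CHM15]{CHM15}
\'E.~Colin de Verdi\`ere, A.~Hubard and A.~de Mesmay, \emph{Discrete systolic inequalities and decompositions of triangulated surfaces}, Discrete Comput. Geom. \textbf{53} (2015); arXiv:1408.4036.

\bibitem[Gro83]{Gro83}
M.~Gromov, \emph{Filling Riemannian manifolds}, J. Differential Geom. \textbf{18} (1983), 1--147.

\bibitem[Gro18]{Gro18}
M.~Gromov, \emph{Metric inequalities with scalar curvature}, Geom. Funct. Anal. \textbf{28} (2018), 645--726.

\bibitem[Gut10a]{Gu10a}
L.~Guth, \emph{Metaphors in systolic geometry}, Proceedings of the International Congress of Mathematicians, Hindustan Book Agency, New Delhi, 2010.

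\bibitem[Gut10b]{Gu10b}
L.~Guth, \emph{Systolic inequalities and minimal hypersurfaces}, Geom. Funct. Anal. \textbf{19} (2010), 1688--1692.

\bibitem[Gut11]{Gu11}
L.~Guth, \emph{Volumes of balls in large Riemannian manifolds}, Ann. of Math. (2) \textbf{173} (2011), 51--76.

\bibitem[Gut17]{Gu17}
L.~Guth, \emph{Volumes of balls in Riemannian manifolds and Uryson width}, J. Topol. Anal. \textbf{9} (2017), 195--219.

\bibitem[Nab22]{Nab22}
A.~Nabutovsky, \emph{Linear bounds for constants in Gromov's systolic inequality and related results}, Geom. Topol. \textbf{26} (2022), 3123--3142.

\bibitem[Pap20]{Pap20}
P.~Papasoglu, \emph{Uryson width and volume}, Geom. Funct. Anal. \textbf{30} (2020), 574--587.

\bibitem[Pap23]{Pap23}
P.~Papasoglu, \emph{Polynomial growth and asymptotic dimension}, Israel J. Math. \textbf{255} (2023); arXiv:2107.01972.

\bibitem[R\"ad22]{Rad22}
D.~R\"ade, \emph{Macroscopic band width inequalities}, Algebr. Geom. Topol. \textbf{22} (2022), 405--432. Theorem numbers refer to arXiv:1911.13000.

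\bibitem[Zei22]{Zei22}
R.~Zeidler, \emph{Band width estimates via the Dirac operator}, J. Differential Geom. \textbf{122} (2022), 155--183.

\end{thebibliography}

\end{document}
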